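\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
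\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}_1}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Cp}{\mathcal{C}_{\mathrm{pol}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Law}{Law}

\title{Ergodicity and synchronization by common noise\\ for McKean--Vlasov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study McKean--Vlasov equations in $\R^d$ whose particles share an additive $d$-dimensional Brownian noise. Without this noise the equations can have several stationary states. Under a bracket condition, we show that any positive amount of common noise produces a unique invariant measure on the space of probability measures, which is approached exponentially fast. This holds at every positive temperature and for interactions of any strength. The condition covers quadratic interactions in every dimension and, for the double-well potential in dimension $d\ge2$, general non-convex interactions. Without the bracket condition, we prove that a strong common noise synchronizes all solutions. The proofs combine a deterministic bound on the width of the conditional law with a hypoellipticity argument in the space of measures.
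\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this work is to show that a finite-dimensional common noise removes the phase transitions of McKean--Vlasov equations. We study
\begin{align}\label{mv}
\begin{cases}
\dd X_t=F(X_t)\,\dd t+(K*\mu_t)(X_t)\,\dd t+\sigma\,\dd B_t+\sigma_0\,\dd B^0_t,\\
\mu_t=\Law(X_t\mid B^0),
\end{cases}
\end{align}
where $B$ and $B^0$ are independent Brownian motions in $\R^d$, both independent of $X_0$. Here $F$ is a confining drift, $K$ is an interaction force, $\sigma>0$ is the intensity of the individual noise and $\sigma_0$ is that of the common noise.

For $\sigma_0=0$ the curve $(\mu_t)$ is deterministic and may have several stationary points. The classical example is $d=1$, $F(x)=x-x^3$ and $K(x)=-\theta x$ with $\theta>0$, which has three stationary laws when $\sigma$ is small \cite{Daw83}. For $\sigma_0>0$ the curve $(\mu_t)$ is a Markov process on a space of probability measures. We distinguish two effects that the common noise can have on it.

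\begin{definition}\label{def:intro}
The common noise \emph{restores uniqueness} if the process $(\mu_t)$ has exactly one invariant probability measure. It \emph{synchronizes} \eqref{mv} if the Wasserstein distance between any two solutions $(\mu_t)$ and $(\mu_t')$ driven by the same $B^0$ tends to zero almost surely.
\end{definition}

The difficulty is that the common noise only translates $\mu_t$, so it acts in $d$ directions of an infinite-dimensional space. Whether it can nevertheless restore uniqueness was investigated by Maillet \cite{Mai23} and by Delarue, Tanr\'e and Maillet \cite{DTM24}. For non-convex confinement, the positive answers known to us are perturbative. Either the interaction is weak, or $\sigma$ is small and the interaction pulls each particle towards the barycenter, so that $\mu_t$ stays close to a Dirac mass. These results leave open the general low-temperature case, in which $\mu_t$ may be spread over several wells.

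Our starting point is an idea that Blessing Neam\c{t}u and Ghani Varzaneh \cite{BNGV26} used to synchronize SDEs driven by fractional Brownian motion. Additive noise cancels in the difference of two solutions, so dissipativity bounds the diameter of their random invariant measure by a \emph{deterministic} constant. The position of one point then decides whether the whole measure lies in the region where the drift contracts, and synchronization reduces to an estimate on an occupation time. We apply this idea to the conditional law $\mu_t$. It has full support, so we replace the diameter by an exponential moment and the distinguished point by the barycenter.

\paragraph{Main result}
Let $\fg$ be the Lie algebra generated by the constant vector fields and by $\partial_1F,\dots,\partial_dF$. Our bracket condition, Assumption~\ref{ass:H}, asks that the translates of $\partial_1K,\dots,\partial_dK$ can be approximated by elements of $\fg$. Theorems~\ref{thm:main} and~\ref{thm:sync} can be summarized as follows.

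\begin{theorem}\label{thm:intro}
Let $F$ and $K$ satisfy Assumption~\ref{ass:A} and let $\sigma>0$.
\begin{enumerate}
\item[1)] If the bracket condition holds, then for \emph{every} $\sigma_0>0$ the common noise restores uniqueness, and the law of $\mu_t$ converges exponentially fast.
\item[2)] Whether or not the bracket condition holds, a sufficiently strong common noise synchronizes \eqref{mv} exponentially fast and restores uniqueness.
\end{enumerate}
\end{theorem}

The bracket condition is automatic for linear $K$. Hence 1) applies to Dawson's model, in any dimension, for all $\theta,\sigma,\sigma_0>0$. For $F(x)=x-|x|^2x$ and $d\ge2$, it applies to \emph{every} smooth odd $K$ with bounded derivatives. As a consequence, propagation of chaos holds uniformly in time, also for parameters at which the equation without common noise has a phase transition.

The bound on the width of $\mu_t$ has three uses. It makes the state space compact up to translations. It proves 2) through an occupation time estimate. It also shows that, for any $\sigma_0>0$, two solutions come close with positive probability. To prove 1), we must also keep nearby solutions together when the dynamics is unstable. We show that an infinitesimal shift of $B^0$ can compensate the feedback caused by the interaction. What remains is a linear Fokker--Planck evolution, which contracts because $\sigma>0$.

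\paragraph{Literature}
Phase transitions for $\sigma_0=0$ are studied in \cite{Daw83,Tug14,CGPS20}, among many other works. With common noise, \cite{Mai23} treats convex potentials, as well as non-convex ones with $\sigma=0$ and a strong quadratic interaction. The latter result is extended to small $\sigma>0$ in \cite{DTM24}. Bao and Wang \cite{BW24} obtain exponential contraction in dimension one when the dependence on the law is weak. Richer noises are also known to restore uniqueness, for instance the infinite-dimensional additive noise of \cite{ABKO23} and the strong mixing transport noise of \cite{GGM26}. General criteria for synchronization, including contraction far from the origin, are due to Flandoli, Gess and Scheutzow \cite{FGS17}. See \cite{GGH26} for recent work on weak synchronization of McKean--Vlasov SDEs.

Several of our tools are borrowed. The linear contraction is Eberle's reflection coupling \cite{Ebe16}. Combining a gradient estimate with a weak form of irreducibility is the strategy of Hairer and Mattingly \cite{HM06,HM11}, and we conclude as in the weak Harris theorem of \cite{HMS11}. Obtaining a coupling from approximate controllability of the linearization is in the spirit of Kuksin, Nersesyan and Shirikyan \cite{KNS20}. Generating brackets from the roughness of a fixed path follows \cite{HP13,FS13}. Our contribution is to carry out this program for \eqref{mv}. The main point is Proposition~\ref{prop:brackets}, in which the interaction and the diffusion drop out of the brackets because both commute with translations.

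\paragraph{Structure of the paper}
Section~\ref{sec:prelim} contains the assumptions and the estimates for a tagged particle. In Section~\ref{sec:width} we bound the width of $\mu_t$ and prove synchronization for strong noise. Section~\ref{sec:main} treats arbitrary $\sigma_0>0$ and ends with the main theorem. Examples and the particle system are the subject of Section~\ref{sec:appl}, and Section~\ref{sec:outlook} lists what remains open. Appendix~\ref{app} computes the Lie algebra of the double well.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $\cP_p$ for the probability measures on $\R^d$ with finite $p$-th moment, $\mu(\phi)=\int\phi\,\dd\mu$, and $m(\mu)=\int x\,\mu(\dd x)$ for the barycenter. Let
\[
\bB:=\{\phi:\R^d\to\R \;:\; \phi(0)=0,\ \Lip(\phi)\le1\}.
\]
This convex set is compact for locally uniform convergence. For a signed measure $\rho$ of total mass zero we put $\|\rho\|:=\sup_{\phi\in\bB}\rho(\phi)$. The space $\cP_1$ always carries the Wasserstein distance $\cW(\mu,\mu')=\|\mu-\mu'\|$. For $f:\cP_1\to\R$ we set $\|f\|_{\mathrm{BL}}:=\|f\|_\infty+\Lip(f)$.

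The smooth functions or vector fields whose derivatives of all orders $j\ge0$ grow at most polynomially form the space $\Cp$. A family is \emph{bounded} in $\Cp$ if, for each $j$, its $j$-th derivatives have a common polynomial bound. The Lie bracket is $[a,b]=Db\,a-Da\,b$.

Unless stated otherwise, constants depend only on $d,F,K,\sigma$ and on the parameters shown as subscripts.

\subsection{McKean--Vlasov equations with common noise}

\begin{assumption}\label{ass:A}
There are $R>0$ and $0\le\lambda<\kappa$ such that the following holds.
\begin{enumerate}
\item[1)] $F\in\Cp$, and $\langle DF(x)v,v\rangle\le-\kappa|v|^2$ for all $|x|\ge R$ and $v\in\R^d$.
\item[2)] $K$ is smooth and odd, its derivatives of order at least one are bounded, and $\langle DK(x)v,v\rangle\le\lambda|v|^2$ for all $x,v\in\R^d$.
\end{enumerate}
\end{assumption}

This assumption and $\sigma>0$ are in force throughout.

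\begin{remark}
If $K=-\nabla W$ with $W$ convex, one can take $\lambda=0$. For the double well, $\kappa$ can be taken arbitrarily large, so the inequality in 2) is no restriction.
\end{remark}

Put $\kappa':=(\kappa+\lambda)/2$ and $c_1:=\kappa'-\lambda>0$. A segment meets the ball of radius $R$ in a piece of length at most $2R$. Integrating $DF$ along segments, as in \cite[Lemma~5.1]{PR20}, we find $C_1,R_1>0$ with
\begin{equation}\label{eq:F}
\langle F(x)-F(y),x-y\rangle\le\big(-\kappa'+C_1\one_{\{|x|\le R_1,\ |x-y|\le R_1\}}\big)|x-y|^2 .
\end{equation}
Hence, for every $\mu\in\cP_1$, the drift $\beta=F+K*\mu$ satisfies
\begin{equation}\label{eq:beta}
\langle\beta(x)-\beta(y),x-y\rangle\le\big(-c_1+C_1\one_{\{|x-y|\le R_1\}}\big)|x-y|^2 .
\end{equation}
Let $X,X'$ have laws $\mu,\mu'\in\cP_1$, with $Z=X-X'$ square integrable, and let bars denote an independent copy. Since $K$ is odd,
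\begin{equation}\label{eq:sym}
\E\langle K*\mu(X)-K*\mu'(X'),Z\rangle
=\tfrac12\E\langle K(X-\bar X)-K(X'-\bar X'),Z-\bar Z\rangle\le\lambda\E|Z|^2 .
\end{equation}

We solve \eqref{mv} for each path of the common noise separately. Given a continuous path $z$ with $z_0=0$ and $\mu_0=\mu\in\cP_1$, consider
\begin{equation}\label{eq:path}
X_t=X_0+\int_0^t\beta_s(X_s)\,\dd s+\sigma B_t+z_t,\qquad \beta_s=F+K*\mu_s,\qquad \mu_s=\Law(X_s).
\end{equation}
If a continuous curve $(\mu_s)$ in $\cP_1$ is prescribed, subtracting the noise gives an ODE with a one-sided Lipschitz right-hand side. Its solution is global, and $\sup_{t\le T}|X_t|$ is at most $C_T|X_0|$ plus a polynomial in $\sup_{t\le T}|B_t|$. Because $\|K*\rho\|_\infty\le\|DK\|_\infty\|\rho\|$, Picard iteration yields a unique solution of \eqref{eq:path}. We write $\Phi^t_z(\mu):=\mu_t$. This is a continuous cocycle, and Gr\"onwall's inequality gives
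\begin{equation}\label{eq:lip}
\cW\big(\Phi^t_z(\mu),\Phi^t_z(\mu')\big)\le e^{Lt}\cW(\mu,\mu'),\qquad L:=C_1+\|DK\|_\infty .
\end{equation}

Choosing $z=\sigma_0B^0$ gives the solution of \eqref{mv} and the Feller semigroup
\[
\cQ_tf(\mu):=\E f\big(\Phi^t_{\sigma_0B^0}(\mu)\big)
\]
on $\cP_1$. By an invariant measure we mean a probability measure on $\cP_1$ that is invariant under $(\cQ_t)$. It\^o's formula, \eqref{eq:F} and \eqref{eq:sym} with $X'=0$ show that
\begin{equation}\label{eq:second}
\sup_{t\ge0}\E\,\mu_t(|x|^2)\le C_{\sigma_0}\big(1+\mu_0(|x|^2)\big).
\end{equation}

\subsection{The tagged particle}
Fix $z$ and $\mu$, hence the drift $\beta_t$. Let $X^{s,x}$ solve the first equation in \eqref{eq:path} from the point $x$ at time $s$, and set $P_{s,t}\phi(x):=\E\phi(X^{s,x}_t)$. These operators are linear, and $\mu_t=\mu_sP_{s,t}$.

\begin{lemma}\label{lem:linear}
Let $0\le s<t\le T$.
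\begin{enumerate}
\item[1)] There are $C_0,c_0>0$, independent of $z$, $\mu$ and $T$, such that
\[
\Lip(P_{s,t}\phi)\le C_0e^{-c_0(t-s)}\Lip(\phi).
\]
\item[2)] For continuous $\phi$ of polynomial growth,
\begin{equation}\label{eq:bismut}
\nabla P_{s,t}\phi(x)=\frac1{\sigma(t-s)}\E\Big[\phi(X^{s,x}_t)\int_s^t(D_xX^{s,x}_r)^\top\dd B_r\Big].
\end{equation}
In particular $\Lip(P_{s,t}\phi)\le C_T(t-s)^{-1/2}\|\phi\|_\infty$, independently of $z$ and $\mu$.
\item[3)] For fixed $z$ and $\mu$, the operators $P_{s,t}$ map bounded subsets of $\Cp$ into bounded subsets, uniformly in $s,t$. If $\phi$ is Lipschitz and $\eps>0$, then $\{P_{s,t}\phi:t-s\ge\eps\}$ is bounded in $\Cp$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) We use the reflection coupling of \cite{Ebe16}. The path $z$ cancels in the difference of the two solutions. Until they meet, their distance satisfies $\dd r\le k(r)\dd t+2\sigma\dd\tilde B$, where $\tilde B$ is a real Brownian motion and $k(r)=(-c_1+C_1\one_{\{r\le R_1\}})r$. Let $g(r)=r+A(1-e^{-\alpha r})$ with $\alpha=C_1R_1/\sigma^2$. For large $A$, the function $2\sigma^2g''+kg'$ is at most $-1$ on $[0,R_1]$ and at most $-c_1r$ beyond. It is thus at most $-c_0g$ for some $c_0>0$. The claim follows since $r\le g(r)\le(1+A\alpha)r$.

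2) This is the Bismut--Elworthy--Li formula \cite{EL94}, together with the bound $\|D_xX^{s,x}_r\|\le e^{C_1(r-s)}$ given by \eqref{eq:beta}.

3) Each higher derivative of the flow solves the linearized equation with a forcing that is polynomial in the lower ones and in derivatives of $\beta$. By induction, its moments grow polynomially in $x$. This proves the first claim. Differentiating \eqref{eq:bismut} shows that $P_{s,t}$ gains one polynomially bounded derivative. Splitting $[s,t]$ into pieces and iterating proves the second claim.
\end{proof}

\section{Random measures and synchronization}\label{sec:width}

\subsection{Width of the random measures}
We measure the width of $\mu$ by
\[
\mathsf w(\mu):=\iint\Psi(x-y)\,\mu(\dd x)\mu(\dd y),\qquad \Psi(v):=\exp\sqrt{1+|v|^2}.
\]
The next lemma plays the role of the deterministic diameter bound in \cite{BNGV26}.

\begin{lemma}\label{lem:width}
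There is $C_2\ge e$ such that the closed set $\cX:=\{\mu\in\cP_1:\mathsf w(\mu)\le C_2\}$ has the following properties for every path $z$.
\begin{enumerate}
\item[1)] $\Phi^t_z(\cX)\subseteq\cX$.
\item[2)] $\operatorname{dist}(\Phi^t_z(\mu),\cX)\le C_0e^{-c_0t}\mu(|x|)$ for all $\mu\in\cP_1$.
\item[3)] $\mu(e^{|x-m(\mu)|})\le C_2$ for $\mu\in\cX$, and $\cX_M:=\{\mu\in\cX:|m(\mu)|\le M\}$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X,\bar X$ be independent tagged particles with a common initial law $\nu$. The path $z$ does not appear in the equation for $v=X-\bar X$. By \eqref{eq:beta}, the drift of $\Psi(v)$ is at most $\Psi(v)(C-c_1|v|)$, which is at most $C_2-\Psi(v)$ for a large $C_2$. Hence $\nu\in\cX$ implies $\nu P_{0,t}\in\cX$. Taking $\nu=\mu$ gives 1). Taking $\nu=\delta_0\in\cX$ and using Lemma~\ref{lem:linear}~1) gives 2). The first part of 3) is Jensen's inequality, and it implies the second.
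\end{proof}

For $\mu\in\cX$ write $m_t:=m(\mu_t)$. Since $K$ is odd,
\begin{equation}\label{eq:bary}
m_t=m_0+\int_0^t\mu_s(F)\,\dd s+z_t .
\end{equation}
By Lemma~\ref{lem:width}~3), the drift $\mu(F)$ is bounded on each $\cX_M$.

\begin{corollary}\label{cor:lyap}
There is $p\ge1$ such that $\cV(\mu):=(1+|m(\mu)|^2)^p$ satisfies
\begin{equation}\label{eq:lyap}
\cQ_t\cV\le e^{-(L+1)t}\cV+C_\cV\qquad\text{on }\cX,
\end{equation}
where $C_\cV$ depends on $\sigma_0$. An invariant measure exists. Every invariant measure $\Pi$ is concentrated on $\cX$ and satisfies $\Pi(\cV)\le C_\cV$.
\end{corollary}

\begin{proof}
Let $X$ have law $\mu\in\cX$ and put $m=m(\mu)$. By \eqref{eq:F} and Lemma~\ref{lem:width}~3),
\[
\langle\mu(F),m\rangle=\E\langle F(X)-F(X-m),m\rangle+\langle\E F(X-m),m\rangle\le C-\tfrac{\kappa'}2|m|^2 .
\]
It\^o's formula for \eqref{eq:bary} gives \eqref{eq:lyap} once $p$ is large. The sublevel sets of $\cV$ in $\cX$ are compact, so the Krylov--Bogoliubov theorem gives existence. The last assertions follow from Lemma~\ref{lem:width}~2) and \eqref{eq:lyap}.
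\end{proof}

\subsection{Contraction far from the origin}
Even when the barycenter is far away, some particles remain in the expanding region, and they could carry the whole difference between two solutions. We therefore treat the initial difference by reflection coupling and use monotonicity only for the feedback.

\begin{lemma}\label{lem:block}
There are $T_0,C_3>0$ such that for every path $z$, every $\mu\in\cX$ and every $\mu'\in\cP_1$,
\[
\cW\big(\Phi^{T_0}_z(\mu),\Phi^{T_0}_z(\mu')\big)\le\bigg(\frac12+C_3\Big(\int_0^{T_0}e^{-|m_t|}\dd t\Big)^{1/2}\bigg)\cW(\mu,\mu').
\]
\end{lemma}

\begin{proof}
Put $\delta=\cW(\mu,\mu')$ and $\mu'_t=\Phi^t_z(\mu')$. Let $X$ solve \eqref{eq:path}. Let $\tilde X$ have the same initial value and the same noises, but the drift $F+K*\mu'_t$. By Lemma~\ref{lem:linear}~1), its law $\tilde\mu_t$ satisfies
\begin{equation}\label{eq:tilde}
\cW(\tilde\mu_t,\mu'_t)\le C_0e^{-c_0t}\delta .
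\end{equation}
The difference $Z=X-\tilde X$ starts from zero. By \eqref{eq:beta} and \eqref{eq:lip}, we have $|Z_t|\le C_T\delta$ almost surely for $t\le T$. Moreover,
\[
\dot Z=\big(F(X)-F(\tilde X)\big)+\big(K*\mu_t(X)-K*\tilde\mu_t(\tilde X)\big)+K*(\tilde\mu_t-\mu'_t)(\tilde X).
\]
We estimate the three terms by \eqref{eq:F}, \eqref{eq:sym} and \eqref{eq:tilde}. Young's inequality then gives
\[
\frac{\dd}{\dd t}\E|Z|^2\le-c_1\E|Z|^2+Ce^{-2c_0t}\delta^2+C_T\delta^2\mu_t(|x|\le R_1).
\]
By Lemma~\ref{lem:width}, $\mu_t(|x|\le R_1)\le C_2e^{R_1-|m_t|}$. Therefore
\[
\E|Z_T|^2\le C\delta^2\int_0^Te^{-c_1(T-t)-2c_0t}\dd t+C_T\delta^2\int_0^Te^{-|m_t|}\dd t .
\]
The first integral tends to zero as $T\to\infty$. Since $\cW(\mu_T,\mu'_T)\le\E|Z_T|+C_0e^{-c_0T}\delta$, a large $T=T_0$ has the required property.
\end{proof}

\begin{corollary}\label{cor:irred}
There is $A>0$ with the following property. For all $\sigma_0,M,\eps>0$ and all sufficiently large $t$, the solutions driven by $z=\sigma_0B^0$ satisfy
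\[
\inf_{\mu,\mu'\in\cX_M}\P\big(\cW(\mu_t,\mu'_t)\le\eps,\ |m_t|\le A+1\big)>0 .
\]
\end{corollary}

\begin{proof}
Choose $A$ such that $C_3(T_0e^{1-A})^{1/2}\le1/4$. Let $\gamma$ move linearly from $m_0$ to $Ae_1$ during $[0,T_0]$ and then stay there. By \eqref{eq:bary}, until it leaves the unit ball, $m_s-\gamma_s$ equals $\sigma_0B^0_s$ plus a drift bounded in terms of $A$ and $M$. By Girsanov's theorem, the probability that it stays in this ball up to time $t$ is bounded below uniformly in $\mu\in\cX_M$. On this event, \eqref{eq:lip} and Lemma~\ref{lem:block} give
\[
\cW(\mu_t,\mu'_t)\le e^{2LT_0}(3/4)^{\lfloor t/T_0\rfloor-1}\operatorname{diam}\cX_M .\qedhere
\]
\end{proof}

\subsection{Synchronization by strong noise}

\begin{lemma}\label{lem:occ}
For every $\eps>0$ there is $\sigma_*$ such that, for $\sigma_0\ge\sigma_*$ and $\mu\in\cX$,
\[
\limsup_{t\to\infty}\frac1t\int_0^te^{-|m_s|}\dd s\le\eps\qquad\P\text{-a.s.}
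\]
\end{lemma}

\begin{proof}
Choose a non-negative $g\in C_c^\infty$ with $e^{-|x|}\le g(x)+\eps/3$. Its Newtonian potential $u$ solves $\Delta u=g$ and has a bounded gradient. Multiplying $u$ by a cutoff at a large scale, we obtain $f\in C_c^\infty$ with $\Delta f\ge g-\eps/3$. The quantity $\langle\nabla f(m(\mu)),\mu(F)\rangle$ is bounded on $\cX$ by a constant $C_f$. It\^o's formula for $f(m_t)$ and the law of large numbers for martingales give
\[
\limsup_{t\to\infty}\frac1t\int_0^t\Delta f(m_s)\,\dd s\le\frac{2C_f}{\sigma_0^2}.
\]
The right-hand side is at most $\eps/3$ for large $\sigma_0$.
\end{proof}

\begin{theorem}\label{thm:sync}
Under Assumption~\ref{ass:A} there are $\sigma_*,c>0$ with the following property. For $\sigma_0\ge\sigma_*$ there is an almost surely finite random variable $\Xi$ such that
\[
\cW\big(\Phi^t_{\sigma_0B^0}(\mu),\Phi^t_{\sigma_0B^0}(\delta_0)\big)\le\Xi\,e^{-ct}\mu(|x|)\qquad\text{for all }t\ge0,\ \mu\in\cP_1 .
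\]
In particular, the invariant measure is unique.
\end{theorem}

\begin{proof}
Let $m_t$ be the barycenter of the solution started from $\delta_0$. We apply Lemma~\ref{lem:block} on $n$ consecutive intervals. By the inequality of arithmetic and geometric means and the concavity of the square root, the distance at time $nT_0$ is at most
\[
\bigg(\frac12+C_3\Big(\frac1n\int_0^{nT_0}e^{-|m_t|}\dd t\Big)^{1/2}\bigg)^n\mu(|x|).
\]
By Lemma~\ref{lem:occ}, if $\sigma_0$ is large, the bracket is almost surely at most $3/4$ for all large $n$. Intermediate times are covered by \eqref{eq:lip}. Finally, $\cQ_tf(\mu)-\cQ_tf(\delta_0)\to0$ for bounded Lipschitz $f$, so any two invariant measures coincide.
\end{proof}

\section{Ergodicity by noise}\label{sec:main}
We now turn to an arbitrary $\sigma_0>0$. Recall that $\fg\subseteq\Cp$ is the Lie algebra generated by the constant fields $e_1,\dots,e_d$ and by $\partial_1F,\dots,\partial_dF$.

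\begin{assumption}\label{ass:H}
For every $y\in\R^d$ and $1\le i\le d$, the vector field $\partial_iK(\cdot-y)$ lies in the closure of $\fg$ for the norm $\sup_xe^{-|x|}|b(x)|$.
\end{assumption}

\subsection{The linearized dynamics}
Fix $T>0$, a path $z$ and $\mu\in\cP_1$. For a Lipschitz function $\psi\in C^1$ set
\[
\cK_t\psi(y):=\int\nabla\psi(x)\cdot K(x-y)\,\mu_t(\dd x).
\]
This function is smooth, its derivatives of order at least one are bounded by multiples of $\Lip(\psi)$, and
\begin{equation}\label{eq:K}
\Lip(\cK_t\psi)\le\|DK\|_\infty\,\mu_t(|\nabla\psi|).
\end{equation}
For Lipschitz $\phi$, Picard iteration gives a unique solution $(\phi_t)_{0\le t<T}$ of the \emph{adjoint equation}
\begin{equation}\label{eq:adj}
\phi_t=P_{t,T}\phi+\int_t^TP_{t,s}\cK_s\phi_s\,\dd s .
\end{equation}
It is linear in $\phi$ and satisfies $\Lip(\phi_t)\le C_T\Lip(\phi)$.

Shifts of the noise will be Lipschitz paths $h$ with $h_0=0$, normed by $|h|_*:=\|\dot h\|_{L^\infty(0,T)}$. For such $h$ and a signed measure $\rho$ of mass zero, define
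\[
\cD_{z,\mu}(\rho,h;\phi):=\rho(\phi_0)+\int_0^T\mu_t(\nabla\phi_t)\cdot\dot h_t\,\dd t .
\]
The next lemma identifies $\cD$ as the derivative of $\Phi^T$. It is important that the constant does not depend on $z$.

\begin{lemma}\label{lem:taylor}
Let $\mu,\mu'\in\cP_1$, $\phi\in\bB$ and $\eps:=\cW(\mu,\mu')+|h|_*$. Then
\begin{align}
\big|\big(\Phi^T_{z+h}(\mu')-\Phi^T_z(\mu)\big)(\phi)-\cD_{z,\mu}(\mu'-\mu,h;\phi)\big|&\le C_T\eps^2,\label{eq:t1}\\
\big|\cD_{z+h,\mu'}(\rho,g;\phi)-\cD_{z,\mu}(\rho,g;\phi)\big|&\le C_T\eps\big(\|\rho\|+|g|_*\big)\label{eq:t2}
\end{align}
for every $\rho$ of mass zero and every shift $g$.
\end{lemma}

\begin{proof}
Primes denote the objects built from $(z+h,\mu')$. Put $\rho_t=\mu'_t-\mu_t$ and $v_t=K*\rho_t+\dot h_t$. The primed tagged particle is driven by the path $z$ and has the drift $\beta_t+v_t$. It\^o's formula, applied after subtracting $z$ and justified by Lemma~\ref{lem:linear}~3), gives
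\begin{equation}\label{eq:duh1}
P'_{s,t}\psi-P_{s,t}\psi=\int_s^tP'_{s,r}\big(v_r\cdot\nabla P_{r,t}\psi\big)\dd r
\end{equation}
for Lipschitz $\psi$. Taking $s=0$ and integrating against $\mu'$, we get
\begin{equation}\label{eq:duh2}
\rho_t(\psi)=\rho_0(P_{0,t}\psi)+\int_0^t\mu'_r\big(v_r\cdot\nabla P_{r,t}\psi\big)\dd r .
\end{equation}
Lemma~\ref{lem:linear}~1) and Gr\"onwall's inequality yield $\|\rho_t\|+\|v_t\|_\infty\le C_T\eps$. Using Lemma~\ref{lem:linear}~2) in \eqref{eq:duh2} and in \eqref{eq:duh1}, we then find
\begin{equation}\label{eq:tv}
\|\rho_t\|_{\mathrm{TV}}\le C_T\eps\,t^{-1/2},\qquad \Lip(P'_{s,t}\psi-P_{s,t}\psi)\le C_T\eps\Lip(\psi).
\end{equation}

Apply \eqref{eq:duh2} at time $T$ with $\psi=\phi$. Apply it also at time $s$ with $\psi=\cK_s\phi_s$, and integrate over $s$. By \eqref{eq:adj}, the sum of the two identities is
\[
\rho_T(\phi)+\int_0^T\rho_s(\cK_s\phi_s)\,\dd s=\rho_0(\phi_0)+\int_0^T\mu'_r(v_r\cdot\nabla\phi_r)\,\dd r .
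\]
Since $\rho_s(\cK_s\phi_s)=\mu_s(\nabla\phi_s\cdot K*\rho_s)$, this reads
\[
\rho_T(\phi)-\cD_{z,\mu}(\rho_0,h;\phi)=\int_0^T\rho_r(v_r\cdot\nabla\phi_r)\,\dd r .
\]
Now \eqref{eq:t1} follows from \eqref{eq:tv}.

The first bound in \eqref{eq:tv} also gives $\Lip(\cK'_t\psi-\cK_t\psi)\le C_T\eps\,t^{-1/2}\Lip(\psi)$. Subtracting the two adjoint equations and using Gr\"onwall's inequality, we get $\Lip(\phi'_t-\phi_t)\le C_T\eps$. Hence $|\mu'_t(\nabla\phi'_t)-\mu_t(\nabla\phi_t)|\le C_T\eps\,t^{-1/2}$, and \eqref{eq:t2} follows.
\end{proof}

\subsection{Brackets along a rough path}

\begin{definition}
A continuous path $z$ is \emph{rough} if, for every rational $t\in(0,T)$ and every $i$, the vector $e_i$ is a cluster point of $(z_s-z_t)/\sqrt{s-t}$ as $s\downarrow t$. A function $G(t,\zeta)$ on $(0,T)\times\R^d$ is \emph{regular} if it is smooth in $\zeta$ and each $\partial_\zeta^\alpha G$, including $G$ itself, is locally Lipschitz in $(t,\zeta)$.
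\end{definition}

By scaling and Blumenthal's zero-one law, $\sigma_0B^0$ is almost surely rough for every $\sigma_0>0$. We say that $G$ \emph{vanishes along} $z$ if $G(t,z_t)=0$ for all $t\in(0,T)$.

\begin{lemma}\label{lem:rough}
Let $z$ be rough and let $G$ be regular and vanish along $z$. Then every $\partial^\alpha_\zeta G$ vanishes along $z$. If $\partial_tG$ exists and is continuous, it also vanishes along $z$.
\end{lemma}

\begin{proof}
Let $t$ be rational, and let $s\downarrow t$ along a sequence with $(z_s-z_t)/\sqrt{s-t}\to e_i$. Then
\[
0=G(s,z_s)-G(t,z_t)=\nabla_\zeta G(t,z_t)\cdot(z_s-z_t)+O(s-t).
\]
Hence $\partial_{\zeta_i}G(t,z_t)=0$. This extends to all $t$ by continuity, and to all $\alpha$ by induction. In particular the first two $\zeta$-derivatives of $G$ at $(s,z_t)$ are $O(s-t)$. Along the same sequence, Taylor's formula therefore gives
\[
G(s,z_t)-G(t,z_t)=G(s,z_t)-G(s,z_s)=O\big((s-t)^{3/2}\big).
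\]
Thus $\partial_tG(t,z_t)=0$ for rational $t$, and for all $t$ by continuity.
\end{proof}

The following proposition says that an adjoint solution which does not see the shifts of the noise does not see the interaction either.

\begin{proposition}\label{prop:brackets}
Let Assumption~\ref{ass:H} hold. Let $z$ be rough, $\mu\in\cX$ and $\phi\in\bB$. If $\mu_t(\nabla\phi_t)=0$ for almost every $t\in(0,T)$, then the function $\cK_t\phi_t$ is constant in space for every $t\in(0,T)$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The moving frame.} For a function $b$ write $b^\zeta:=b(\cdot+\zeta)$. Let $\nu_t:=\Law(X_t-z_t)$ and $\psi_t:=\phi_t(\cdot+z_t)$, and set
\[
\cL_t:=\frac{\sigma^2}2\Delta+\big(F^{z_t}+K*\nu_t\big)\cdot\nabla,\qquad k_t(y):=\int\nabla\psi_t(x)\cdot K(x-y)\,\nu_t(\dd x).
\]
By \eqref{eq:adj} and Lemma~\ref{lem:linear}~3), the family $(\psi_t)$ is bounded in $\Cp$ on compact subintervals of $(0,T)$. All moments of $\nu_t$ are bounded on $[0,T]$ because $\mu\in\cX$. For $g\in\Cp$ we have, in the classical sense,
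\begin{equation}\label{eq:fb}
\frac{\dd}{\dd t}\nu_t(g)=\nu_t(\cL_tg),\qquad \partial_t\psi_t=-\cL_t\psi_t-k_t .
\end{equation}

Let $\cS$ be the class of families $(\theta_t)$ for which $\theta_t$ and $(\theta_t-\theta_s)/(t-s)$ are bounded in $\Cp$ on compact subintervals. It is stable under products and spatial derivatives. By \eqref{eq:fb}, it contains $\psi_t$, $K*\nu_t$ and $k_t$. Again by \eqref{eq:fb}, the function $(t,\zeta)\mapsto\nu_t(b^\zeta\theta_t)$ is regular whenever $b\in\Cp$ and $\theta\in\cS$.

\textbf{Step 2. Differentiation in time.} For a vector field $b\in\Cp$ put
\[
g_b(t,\zeta):=\nu_t(b^\zeta\cdot\nabla\psi_t).
\]
Computing the commutator of $\cL_t$ and $b^\zeta\cdot\nabla$, we obtain from \eqref{eq:fb}
\begin{equation}\label{eq:dt}
\partial_tg_b(t,\zeta)=\nu_t\big([F^{z_t},b^\zeta]\cdot\nabla\psi_t\big)+R_b(t,\zeta),
\end{equation}
where
\[
R_b(t,\zeta):=\nu_t\Big(\big([K*\nu_t,b^\zeta]+\tfrac{\sigma^2}2\Delta b^\zeta\big)\cdot\nabla\psi_t+\sigma^2Db^\zeta:\nabla^2\psi_t-b^\zeta\cdot\nabla k_t\Big).
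\]
The path $z$ does not appear explicitly in $R_b$. By Step 1, both $g_b$ and $R_b$ are regular, and $\partial_tg_b$ is continuous. Moreover,
\begin{equation}\label{eq:dz}
\partial_{\zeta_i}g_b=g_{\partial_ib},\qquad \partial_{\zeta_i}R_b=R_{\partial_ib},\qquad R_{e_i}=0 .
\end{equation}
The last identity holds because $[K*\nu_t,e_i]=-\partial_iK*\nu_t$ and $\nu_t(\partial_ik_t)=-\nu_t(\nabla\psi_t\cdot\partial_iK*\nu_t)$.

\textbf{Step 3. Brackets.} Let $\cN$ be the vector space of all $b\in\Cp$ such that $g_b$ vanishes along $z$. Since $g_b(t,z_t)=\mu_t(b\cdot\nabla\phi_t)$, the hypothesis and continuity give $e_i\in\cN$.

Let $b\in\cN$. By Lemma~\ref{lem:rough} and \eqref{eq:dz}, we have $[e_i,b]=\partial_ib\in\cN$. By Lemma~\ref{lem:rough} and \eqref{eq:dt}, the regular function
\[
G_b:=g_{[F,b]}+R_b
\]
vanishes along $z$. For $b=e_i$ this gives $\partial_iF\in\cN$. For general $b\in\cN$, both $\partial_{\zeta_i}G_b$ and $G_{\partial_ib}$ vanish along $z$. In their difference the remainders cancel, by \eqref{eq:dz}:
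\[
\partial_{\zeta_i}G_b-G_{\partial_ib}=g_{\partial_i[F,b]-[F,\partial_ib]}=g_{[\partial_iF,b]} .
\]
Hence $[\partial_iF,b]\in\cN$. So $\cN$ contains the generators of $\fg$ and is stable under the bracket with each of them. By the Jacobi identity, $\fg\subseteq\cN$.

Finally, $\nabla\phi_t$ is bounded and $\mu_t(e^{|x|})<\infty$. Assumption~\ref{ass:H} therefore gives
\[
\partial_i\cK_t\phi_t(y)=-\mu_t\big(\nabla\phi_t\cdot\partial_iK(\cdot-y)\big)=0
\]
for all $i$ and $y$.
\end{proof}

\subsection{A gradient estimate}
In this subsection Assumption~\ref{ass:H} holds, and we fix $q>0$ and $T$ with
\begin{equation}\label{eq:qT}
C_0e^{-c_0T}<q .
\end{equation}
Let $H_N$ be the finite-dimensional space of continuous paths that start from zero and are affine between the times $kT2^{-N}$. Put $\bH_N:=\{h\in H_N:|h|_*\le N\}$.

\begin{lemma}\label{lem:control}
For each $\mu\in\cX$ there are increasing Borel sets of paths $\Gamma_N$ whose union contains all rough paths and which have the following property. If $z\in\Gamma_N$ and $\rho$ has mass zero and $\|\rho\|\le1$, then some $h\in\bH_N$ satisfies
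\[
\sup_{\phi\in\bB}\cD_{z,\mu}(\rho,h;\phi)\le q .
\]
\end{lemma}

\begin{proof}
We first record a continuity property. Fix $z$, let $\phi^n\to\phi$ in $\bB$, and put $E_n(t):=\mu_t(|\nabla\phi^n_t-\nabla\phi_t|)$. By \eqref{eq:adj} and \eqref{eq:K},
\[
E_n(t)\le\mu_t\big(|\nabla P_{t,T}(\phi^n-\phi)|\big)+C\int_t^TE_n(s)\,\dd s .
\]
The first term is bounded, and by \eqref{eq:bismut} it tends to zero for each $t<T$. Gr\"onwall's inequality gives
\begin{equation}\label{eq:cont}
\int_0^TE_n(t)\,\dd t\longrightarrow0 .
\end{equation}
In particular $\nabla\phi^n_0\to\nabla\phi_0$ pointwise.

Let $\Gamma_N$ be the set of all $z$ such that
\begin{equation}\label{eq:obs}
\Lip(\phi_0)\le q+\max_{h\in\bH_N}\int_0^T\mu_t(\nabla\phi_t)\cdot\dot h_t\,\dd t\qquad\text{for all }\phi\in\bB .
\end{equation}
These sets increase with $N$. By the continuity property it suffices to test \eqref{eq:obs} on a countable dense subset of $\bB$, so they are Borel.

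Suppose that a rough path $z$ lies in no $\Gamma_N$. Let $\phi^N\in\bB$ violate \eqref{eq:obs}, and pass to a subsequence converging to some $\phi\in\bB$. Since $\Lip(\phi_0^N)\le C_T$, we have $\int_0^T\mu_t(\nabla\phi^N_t)\cdot\dot h_t\,\dd t=O(1/N)$ for each fixed $h\in\bigcup_kH_k$. By \eqref{eq:cont}, it follows that $\mu_t(\nabla\phi_t)=0$ for almost every $t$. Proposition~\ref{prop:brackets} shows that $\cK_t\phi_t$ is constant. Hence \eqref{eq:adj} and \eqref{eq:K} give
\[
q<\Lip(\phi^N_0)\le C_0e^{-c_0T}+C\int_0^TE_N(t)\,\dd t ,
\]
which contradicts \eqref{eq:qT} and \eqref{eq:cont}.

Now let $z\in\Gamma_N$. The function $(h,\phi)\mapsto\cD_{z,\mu}(\rho,h;\phi)$ is affine in each variable and continuous in $h$. The set $\bB$ is convex, and $\bH_N$ is convex, compact and symmetric. The minimax theorem \cite{Fan53}, the bound $\rho(\phi_0)\le\Lip(\phi_0)$ and \eqref{eq:obs} give
\[
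\min_{h\in\bH_N}\sup_{\phi\in\bB}\cD_{z,\mu}(\rho,h;\phi)=\sup_{\phi\in\bB}\min_{h\in\bH_N}\cD_{z,\mu}(\rho,h;\phi)\le q .\qedhere
\]
\end{proof}

The shift found above depends on the whole path $z$, so Girsanov's theorem does not apply to it. We get around this by making the shift piecewise constant in finitely many Gaussian coordinates.

\begin{proposition}\label{prop:grad}
Let $\sigma_0>0$ and $\mu^*\in\cX$. There are $\eta,C>0$, depending also on $\mu^*,\sigma_0,q,T$, such that
\begin{equation}\label{eq:grad}
|\cQ_Tf(\mu)-\cQ_Tf(\mu')|\le\big(3q\Lip(f)+C\|f\|_\infty\big)\cW(\mu,\mu')
\end{equation}
for all bounded Lipschitz $f$ on $\cX$ and all $\mu,\mu'\in\cX$ within distance $\eta$ of $\mu^*$.
\end{proposition}

\begin{proof}
Let $\Gamma_N$ be the sets associated with $\mu^*$, and choose $N$ with $\P(\sigma_0B^0\notin\Gamma_N)\le qe^{-LT}$. Write $z=\sigma_0B^0=z^\perp+\xi$, where $\xi\in H_N$ is the piecewise affine interpolation of $z$. Then $\xi$ is independent of $z^\perp$ and has a non-degenerate Gaussian density $\gamma$. Partition $H_N$ into congruent cubes of $|\cdot|_*$-diameter at most $\eta$.

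Put $\delta=\cW(\mu,\mu')$, which we may assume to lie in $(0,2\eta]$, and $\rho=(\mu'-\mu)/\delta$. Fix $z^\perp$. Call a cube $Q$ \emph{good} if it contains a point $\xi_Q$ with $z^\perp+\xi_Q\in\Gamma_N$. For a good cube, let $h_Q\in\bH_N$ be given by Lemma~\ref{lem:control} for $\mu^*$, $z^\perp+\xi_Q$ and $\rho$. For the other cubes put $h_Q=0$.

If $\xi$ lies in a good cube $Q$, then \eqref{eq:t1} and \eqref{eq:t2} give
\[
\cW\big(\Phi^T_{z+\delta h_Q}(\mu'),\Phi^T_z(\mu)\big)\le\delta\big(q+2C_T\eta(1+N)+C_T\delta(1+N)^2\big)\le2q\delta ,
\]
provided that $\eta$ is small in terms of $q$, $T$ and $N$. If the cube of $\xi$ is not good, then $z\notin\Gamma_N$, and the same distance is at most $e^{LT}\delta$ by \eqref{eq:lip}.

Define $\Theta(\xi):=\xi+\delta h_Q$ for $\xi\in Q$. Each function $\gamma\one_Q$ has bounded variation, and by Gaussian decay these variations have a finite sum. Hence
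\[
\|\Theta_*\gamma-\gamma\|_{L^1}\le\sum_Q\big\|(\gamma\one_Q)(\cdot-\delta h_Q)-\gamma\one_Q\big\|_{L^1}\le C\delta ,
\]
where $C$ does not depend on $z^\perp$, $\mu$ or $\mu'$. Replacing $\xi$ by $\Theta(\xi)$ in the term containing $\mu'$, we conclude that
\[
\Big|\E\big[f(\Phi^T_z(\mu'))-f(\Phi^T_z(\mu))\mid z^\perp\big]\Big|\le C\delta\|f\|_\infty+\delta\Lip(f)\big(2q+e^{LT}\P(z\notin\Gamma_N\mid z^\perp)\big).
\]
Taking the expectation proves \eqref{eq:grad}.
\end{proof}

\subsection{Unique ergodicity}
We are now in a position to prove the main theorem.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:A} and~\ref{ass:H} hold, and let $\sigma,\sigma_0>0$ be arbitrary. Then $(\cQ_t)$ has exactly one invariant measure $\Pi$ on $\cP_1$. Moreover, there are $C,c>0$, depending also on $\sigma_0$, such that
\begin{equation}\label{eq:main}
|\cQ_tf(\mu)-\Pi(f)|\le Ce^{-ct}\big(1+\mu(|x|^2)\big)\|f\|_{\mathrm{BL}}
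\end{equation}
for all $t\ge0$, all $\mu\in\cP_2$ and all bounded Lipschitz $f:\cP_1\to\R$.
\end{theorem}

\begin{proof}
In Steps 1 and 2 we work on $\cX$. Put $U(\mu,\mu'):=\cV(\mu)+\cV(\mu')\ge2$. For a continuous cost $\mathsf c$ on $\cX\times\cX$, let $\mathsf c_t(\mu,\mu')$ be the minimal expected cost over all couplings of $\cQ_t(\mu,\cdot)$ and $\cQ_t(\mu',\cdot)$. Optimal couplings can be selected measurably \cite[Corollary~5.22]{Vil09}, so they can be concatenated. By \eqref{eq:lyap}, under every coupling at time $t$ the expectation of $U$ is at most $e^{-(L+1)t}U(\mu,\mu')+2C_\cV$.

\textbf{Step 1. Nearby points.} Choose $q$ with $16q(1+C_\cV)\le1$. Then choose $T$ satisfying \eqref{eq:qT} and $e^{-T}\le1/8$, and put $M:=16C_\cV e^{LT}$. The set $\{\cV\le M\}\subseteq\cX$ is compact. By Proposition~\ref{prop:grad} and a finite covering, there is $\delta\in(0,1]$ such that \eqref{eq:grad} holds, with a constant satisfying $C\delta\le q$, for all $\mu,\mu'$ in this set at distance less than $\delta$.

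Consider the metric $\mathsf a:=1\wedge(\cW/\delta)$, and let $\mathsf a(\mu,\mu')<1$. If $U\le M$, Kantorovich duality and \eqref{eq:grad} give $\mathsf a_T\le4q\,\mathsf a$. By the Cauchy--Schwarz inequality,
\[
\big(\sqrt{\mathsf aU}\big)_T\le\sqrt{4q\,\mathsf a\,(U+2C_\cV)}\le\tfrac12\sqrt{\mathsf aU}.
\]
If $U>M$, we drive both solutions by the same noise and use \eqref{eq:lip} to get
\[
\big(\sqrt{\mathsf aU}\big)_T\le\sqrt{e^{LT}\mathsf a\,\big(e^{-(L+1)T}U+2C_\cV\big)}\le\tfrac12\sqrt{\mathsf aU}.
\]
Therefore the cost $\mathsf d:=1\wedge\sqrt{\mathsf aU}$ satisfies $\mathsf d_T\le\mathsf d/2$ where $\mathsf d<1$, and trivially $\mathsf d_T\le\mathsf d$ elsewhere. By concatenation, the same holds with $nT$ in place of $T$ for every $n\ge1$.

\textbf{Step 2. Arbitrary points.} On the event in Corollary~\ref{cor:irred} with $\eps\le1$, the value of $U$ at time $t$ is at most $2(1+(A+2)^2)^p$. For small $\eps$ we thus have $\mathsf d\le1/2$ on this event. Hence there are $\tau=nT$ and $\alpha>0$ such that $\mathsf d_\tau\le1-\alpha$ on $\{U\le8C_\cV\}$.

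Following \cite{HMS11}, set $\mathsf e:=\sqrt{\mathsf d\,(1+\vartheta U)}$ with $\vartheta>0$. By the Cauchy--Schwarz inequality, $\mathsf e_\tau^2\le\mathsf d_\tau\big(1+\vartheta(U/8+2C_\cV)\big)$. Consequently, off the diagonal,
\[
\frac{\mathsf e_\tau^2}{\mathsf e^2}\le
\begin{cases}
\frac12(1+2\vartheta C_\cV)&\text{if }\mathsf d<1,\\[2pt]
(1-\alpha)(1+3\vartheta C_\cV)&\text{if }\mathsf d=1,\ U\le8C_\cV,\\[2pt]
(1+3\vartheta C_\cV)/(1+8\vartheta C_\cV)&\text{if }\mathsf d=1,\ U>8C_\cV .
\end{cases}
\]
For small $\vartheta$ all three numbers are less than one, so $\mathsf e_{k\tau}$ decays geometrically in $k$. We have $1\wedge\cW\le\mathsf e\le\sqrt{1+\vartheta U}$. Using \eqref{eq:lip} for intermediate times, we obtain
\[
|\cQ_tf(\mu)-\cQ_tf(\mu')|\le Ce^{-ct}\sqrt{U(\mu,\mu')}\,\|f\|_{\mathrm{BL}},\qquad\mu,\mu'\in\cX .
\]
Together with Corollary~\ref{cor:lyap}, this proves existence and uniqueness of $\Pi$. Integrate in $\mu'$ against $\Pi$. The resulting left-hand side is also bounded by $2\|f\|_\infty$, so after replacing $c$ by $c/p$ we get
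\begin{equation}\label{eq:onX}
|\cQ_tf(\mu)-\Pi(f)|\le Ce^{-ct}\big(1+|m(\mu)|\big)\|f\|_{\mathrm{BL}},\qquad\mu\in\cX .
\end{equation}

\textbf{Step 3. General initial laws.} Let $\mu\in\cP_2$, $\|f\|_{\mathrm{BL}}\le1$ and $t=s+r$. By Lemma~\ref{lem:width}~2), $\mu_s$ is within distance $C_0e^{-c_0s}\mu(|x|)$ of a point of $\cX$. Applying \eqref{eq:onX} at that point and using \eqref{eq:lip}, we find
\[
|\cQ_rf(\mu_s)-\Pi(f)|\le C_0e^{Lr-c_0s}\mu(|x|)+Ce^{-cr}\big(1+|m(\mu_s)|+\mu(|x|)\big).
\]
Choose $r=c_0s/(2L)$, take the expectation and use \eqref{eq:second}. This gives \eqref{eq:main}.
\end{proof}

\section{Applications}\label{sec:appl}

\begin{example}
Let $K(x)=-\theta x$ with $\theta\ge0$. The fields $\partial_iK$ are constant, so Assumption~\ref{ass:H} holds for every $F$. Theorem~\ref{thm:main} thus applies in every dimension, to every $F$ as in Assumption~\ref{ass:A}~1), and for all $\theta$ and all $\sigma,\sigma_0>0$. This includes Dawson's model throughout its phase transition regime.
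\end{example}

For suitable polynomial drifts, the interaction can be arbitrary.

\begin{proposition}\label{prop:poly}
Suppose that one of the following holds.
\begin{enumerate}
\item[1)] $d\ge2$ and $F(x)=-|x|^2x+Q(x)$, where $Q$ is a polynomial vector field of degree at most two.
\item[2)] $d=1$ and $F$ is a polynomial of odd degree at least five with negative leading coefficient.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:main} holds for all $\sigma,\sigma_0>0$ and every smooth odd $K$ whose derivatives of order at least one are bounded.
\end{proposition}

\begin{proof}
In both cases the largest eigenvalue of $DF+DF^\top$ tends to $-\infty$ at infinity. So Assumption~\ref{ass:A} holds with $\lambda=\|DK\|_\infty$ and a large $R$. By Lemma~\ref{lem:alg}, the algebra $\fg$ contains all polynomial vector fields.

It remains to see that these are dense among the continuous fields $b$ with $e^{-|x|}b(x)\to0$ at infinity. A continuous functional on this space is a vector measure $\mathbf m$ with $\int e^{|x|}\dd|\mathbf m|<\infty$. If it annihilates the polynomials, its Fourier transform is real analytic and vanishes to infinite order at the origin. Hence $\mathbf m=0$, and Assumption~\ref{ass:H} follows from the Hahn--Banach theorem.
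\end{proof}

Our last application concerns the particle system
\[
\dd X^i_t=F(X^i_t)\,\dd t+\frac1n\sum_{j=1}^nK(X^i_t-X^j_t)\,\dd t+\sigma\,\dd B^i_t+\sigma_0\,\dd B^0_t,\qquad1\le i\le n,
\]
with independent Brownian motions $B^0,\dots,B^n$ and deterministic initial positions. We denote its empirical measure by $\mu^n_t$.

\begin{corollary}\label{cor:poc}
Under the assumptions of Theorem~\ref{thm:main} there are $C,\alpha>0$, depending also on $\sigma_0$, such that for all $n$ and all $f$ with $\|f\|_{\mathrm{BL}}\le1$,
\[
\sup_{t\ge0}\big|\E f(\mu^n_t)-\cQ_tf(\mu^n_0)\big|\le C\big(1+\mu^n_0(|x|^2)\big)n^{-\alpha}.
\]
\end{corollary}

\begin{proof}
Put $S:=1+\mu^n_0(|x|^2)$ and $\mu_t:=\Phi^t_{\sigma_0B^0}(\mu^n_0)$. The argument for \eqref{eq:second} also gives $\sup_t\E\mu^n_t(|x|^2)\le CS$.

Let $\bar X^i$ be the tagged particle along $(\mu_t)$ that starts from $X^i_0$ and is driven by $B^i$. Let $\bar\mu^n_t$ be the empirical measure of these particles. Given $B^0$, they are independent and the average of their laws is $\mu_t$. For an integer $r$, divide $[-r,r]^d$ into $r^{2d}$ cubes of side $2/r$. The masses that $\bar\mu^n_t$ and $\mu_t$ give to each cube differ by at most $n^{-1/2}$ in mean. Outside $[-r,r]^d$ we use $|x|\le|x|^2/r$. This yields
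\[
\E\,\cW(\bar\mu^n_t,\mu_t)\le C\big(Sr^{-1}+r^{2d+1}n^{-1/2}\big)\le CSn^{-\alpha_0},
\]
where $\alpha_0=1/(4d+4)$ and $r=\lceil n^{\alpha_0}\rceil$. By \eqref{eq:beta}, the quantity $D_t=\frac1n\sum_i|X^i_t-\bar X^i_t|$ satisfies $\dot D_t\le LD_t+\|DK\|_\infty\cW(\bar\mu^n_t,\mu_t)$. Hence
\begin{equation}\label{eq:finite}
\E\,\cW(\mu^n_t,\mu_t)\le CSe^{Lt}n^{-\alpha_0}.
\end{equation}

This proves the claim for $t\le s:=\frac{\alpha_0}{2L}\log n$. For $t>s$, apply \eqref{eq:finite} from time $t-s$ to get
\[
\big|\E f(\mu^n_t)-\E\cQ_sf(\mu^n_{t-s})\big|\le CSn^{-\alpha_0/2}.
\]
By \eqref{eq:main}, both $\E\cQ_sf(\mu^n_{t-s})$ and $\cQ_tf(\mu^n_0)$ lie within $CSe^{-cs}$ of $\Pi(f)$, and $e^{-cs}$ is a negative power of $n$.
\end{proof}

\section{Conclusion and Outlook}\label{sec:outlook}
We have shown that, under a bracket condition, a common translation noise of any positive intensity makes a McKean--Vlasov equation exponentially ergodic, and that a strong one synchronizes it. The following questions are not answered here.

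\begin{itemize}
\item (The cubic drift on the line) For $d=1$ and $F(x)=x-x^3$, the algebra $\fg$ consists of the fields of degree at most two. Theorem~\ref{thm:main} then covers only linear $K$. For nonlinear $K$ we obtain only the strong noise result, Theorem~\ref{thm:sync}. Brackets involving the diffusion, which we did not use, may close this gap. We do not know whether Assumption~\ref{ass:H} can be dropped altogether.
\item (Rates) The constants in \eqref{eq:main} come from a compactness argument. We have no information on their behavior as $\sigma_0\to0$.
\item (Synchronization for weak noise) Theorem~\ref{thm:main} concerns the law of $\mu_t$. It does not say that two solutions driven by the same weak noise approach each other.
\item (Other noises and interactions) Lemmas~\ref{lem:width}, \ref{lem:block} and~\ref{lem:taylor} hold for every continuous path $z$, and thus for fractional common noise. The Markov arguments would have to be replaced in that case. Interactions with unbounded derivatives and the case $\sigma=0$ are also outside our setting.
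\end{itemize}

\appendix
\section{An algebraic result}\label{app}

\begin{lemma}\label{lem:alg}
In both cases of Proposition~\ref{prop:poly}, the algebra $\fg$ contains all polynomial vector fields.
\end{lemma}

\begin{proof}
We write vector fields as derivations. Since $[e_i,b]=\partial_ib$, the algebra $\fg$ contains all derivatives of $F$ of order at least one. In case 2) it therefore contains $x^k\partial$ for $k\le3$, and we conclude from $[x^2\partial,x^k\partial]=(k-2)x^{k+1}\partial$.

In case 1), up to constant fields,
\[
\partial_i\partial_jF=-2(\delta_{ij}x+x_ie_j+x_je_i).
\]
Summing over $i=j$ gives the field $x$. Thus $\fg$ contains all symmetric linear fields, and their brackets give the antisymmetric ones. So $\fg$ contains all affine fields. From $\partial_1F$ we then obtain
\[
\Big(3x_1^2\partial_1+2\sum_{j\ge2}x_1x_j\partial_j\Big)+\sum_{j\ge2}x_j^2\partial_1\in\fg .
\]
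The expression in parentheses and the individual terms $x_j^2\partial_1$ are joint eigenvectors of the maps $[x_k\partial_k,\cdot\,]$, with different joint eigenvalues. Hence each of them lies in $\fg$, and the same holds after permuting the coordinates. For $j\ge2$,
\[
[x_j\partial_1,x_1^2\partial_j]=2x_1x_j\partial_j-x_1^2\partial_1\in\fg .
\]
Subtracting these fields from the expression in parentheses leaves $(d+2)x_1^2\partial_1$. Consequently, $\fg$ contains $x_jx_i\partial_i$ and $x_j^2\partial_i$ for all $i,j$.

We now show by induction on $|\alpha|\ge2$ that $x^\alpha\partial_i\in\fg$. By symmetry let $i=1$. If $\alpha_1\notin\{0,3\}$, we use
\[
[x_1^2\partial_1,x^{\alpha-e_1}\partial_1]=(\alpha_1-3)x^\alpha\partial_1 .
\]
If $\alpha_1\in\{0,3\}$ and $\alpha_j\ge1$ for some $j\ge2$, we use
\[
[x_jx_1\partial_1,x^{\alpha-e_j}\partial_1]=(\alpha_1-1)x^\alpha\partial_1 .
\]
The only remaining field is $x_1^3\partial_1=[x_1^2\partial_2,x_1x_2\partial_1]+2x_1^2x_2\partial_2$, and the last term is covered by the first case with $i=2$.
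\end{proof}

\end{document}
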